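\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Absence of a steady needle regime in Laplacian growth on the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We study the dielectric breakdown model, which is often thought to produce simple needles, without scale invariant noise, when the growth exponent $\eta$ is large. We prove that on the square lattice there is no such regime, for any finite $\eta$ and any finite amount of noise reduction. Either the aggregate advances more slowly than a needle, by a diverging factor, or the distance between the growth events and the tip has divergent moments of all orders larger than one. The reason is that a steady needle would split into two perpendicular copies of itself, and these would live too long.
\vspace{1cm} \\
PACS numbers: 05.40.-a, 05.65.+b, 61.43.Hv
\end{abstract}
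\newpage

A basic question about a growth process is whether it keeps producing events of all sizes, or settles into a simple steady state. Guinea, Pla and Louis \cite{gpl} studied it numerically in the dielectric breakdown (DB) model \cite{npw}, where the growth rate is the electric field raised to a power $\eta$. They found power laws for $\eta=0$ and $1$. For $\eta=5$ and $10$ the power laws were lost and the growth sites were predictable, although growth in bursts was not excluded. Later simulations and a renormalization group analysis placed a transition to one dimensional growth near $\eta=4$ \cite{sanchez,hastings}. Other simulations suggest that there is no transition \cite{mjb}. The rigorous results known to us do not reach this range. Kesten \cite{kesten} bounded the radius of diffusion limited aggregates ($\eta=1$), and Dembo and Junge \cite{dj} showed that their perimeter grows linearly with their mass $n$. Losev and Smirnov \cite{ls} bounded the radius by $n^{2/(4-\eta)+o(1)}$ for $\eta<2$.

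Here we prove that the regime of a needle growing steadily at its tip does not exist for any finite $\eta$. The result includes noise reduction, and it bounds the tail of the distribution of growth events by an exponent which is independent of $\eta$.

We regard the square lattice as a subset of the complex plane. The aggregate $A$ starts as the origin. Sites which it encloses feel no field, and we count them as part of $A$. The potential $\phi$ vanishes on $A$, is discrete harmonic outside, and is asymptotic to $\log|x|$. At each step a perimeter site $y$ is {\it hit}, with probability
\[
p(y)=\phi(y)^\eta/Z,\qquad Z=\sum_{y'}\phi(y')^\eta .
\]
A counter records the hits on each site, and the site joins $A$ at its $m$th hit. The usual model has $m=1$, and larger $m$ reduces the noise \cite{noise}. The physical time after $n$ hits is $t_n=\sum_{k<n}1/Z_k$.

Let $R_n$ be the largest abscissa in the aggregate. The {\it tip}, $z_n$, is the first site which reached it. The {\it depth} of a site $y$ is ${\rm Re}(z_n-y)$. Write $Q_\rho=[-\rho,\rho]^2$. The {\it lag} $\ell(y)$ of a perimeter site is the least integer $\rho$ such that, inside $z_n+Q_\rho$, the site is joined to $z_n$ through $A$ and to $z_n+1$ through the complement of $A$. On a needle it is the distance to the tip. Let $\ell_k$ be the lag of the site of the $k$th hit, just before that hit. In order to disregard other arms, we fix any sequence $W_n\to\infty$, however slow, and denote by $\sum'$ the sum over those of the first $n$ hits which fall at depth at most $W_n$.

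\medskip
\noindent{\bf Theorem.} {\it For every $\eta>0$, $m\ge1$ and $\beta>1$, with probability one,}
\begin{equation}\label{main}
\frac{t_n}{R_n^{1+\eta/2}}+\frac1{R_n}{\sum}'\min(\ell_k,W_n)^\beta\longrightarrow\infty .
\end{equation}

The field at the tip of a needle is of order $R^{-1/2}$, so the first term is bounded if the aggregate moves like a needle. In that case the number of hits with lag larger than $s$, per unit of advance, cannot be bounded by $Cs^{-1-\delta}$ for any $\delta>0$. This tail is much broader than expected. On a bare needle it decays as $s^{1-\eta/2}$. In the off-lattice theory of Hastings \cite{hastings}, a split tip survives for $s$ steps with probability $s^{1-\eta/2}$. Carried over to the lattice, that picture would keep both terms of (\ref{main}) bounded for $\eta>2\beta+4$.

The proof is by contradiction. If (\ref{main}) fails, there is a stationary needle. Noise occasionally turns its tip into a T, whose arms are rotated copies of the needle. We show that each arm is only weakly affected by the rest of the aggregate, that it forgets this influence, and that the flat top of the T does not restart growth. The T is then too long lived for the needle to be stationary. The persistence of lattice directions is known for the deterministic path with $\eta=\infty$ \cite{ky}. The theorem is stronger for smaller $\beta$, so we may assume $\beta\ne\eta/6$.

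\vskip 0.5cm
We first estimate how much the field near a tip depends on distant parts of the aggregate. We use the Harnack and gradient inequalities, the invariance principle, and Beurling's estimate \cite{kesten,ll}. The last one says that a random walk, started within distance $s$ of a connected set of diameter at least $r$, travels a distance $r$ without hitting it with probability at most $C\sqrt{s/r}$. Positive constants $c,C$ may change from line to line, and we omit integer parts.

A {\it state} is an infinite connected set $A$ with connected complement $O$, such that $0\in A\subset\{{\rm Re}\,x\le0\}$, together with the counters on its perimeter. Its tip is the origin. Harmonic functions are understood to vanish on $A$. Let $\Omega$ be the interior of the union of the closed unit squares centered at the sites of $O$. It is simply connected. For $\rho\ge2$, the arc of $\Omega\cap\partial Q_\rho$ through the point $\rho$ cuts $\Omega$ in two. Let $\Omega_\rho$ be the side containing $1$, let $D_\rho$ be its lattice sites, and let $S_\rho$ be the sites on the arc. A path in $A$ closes the arc into a loop around $\Omega_\rho$, so $D_\rho$ is finite. These sets increase to $O$, and $y\in D_{\ell(y)+1}$.

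If $g$ is positive and harmonic in $D_{2\rho}$, respectively $D_{4\rho}$, then for $y\in D_\rho\cup S_\rho$
\begin{equation}\label{carl}
g(y)\le Cg(\rho),\qquad P_y(\hbox{walk reaches $S_{4\rho}$ before $A$})\le C\,\frac{g(y)}{g(\rho)} .
\end{equation}
To see this, start two independent walks at $x=3\rho/2$. With probability at least $c$ they go round the annulus $Q_{2\rho}\setminus Q_\rho$ in opposite senses until they hit $A$. Together with a path in $A$, they then separate $S_\rho$ from $S_{2\rho}$. Hence a walk from $x$ has probability at least $c$ of hitting any given path in $O$ between the two arcs, before it hits $A$ or leaves the annulus. The maximum principle provides such a path on which $g\ge\max_{S_\rho}g$, and the first bound follows. For the Green function $G$ of $D_{4\rho}$, the same argument gives $\max_{S_{2\rho}}G(y,\cdot)\le CG(y,x)$. The probability in (\ref{carl}) is the flux of $G(y,\cdot)$ into $S_{4\rho}$. It is at most $C$ times this maximum, because the conductance of the annulus is bounded. Finally, $G(\cdot,x)\le Cg/g(\rho)$ on the circle of radius $\rho/4$ about $x$, and therefore at $y$.

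Ratios of harmonic functions are known to be H\"older continuous at rough lattice boundaries \cite{cw}. We need the sharp exponent.

\medskip
\noindent(I) {\it Let $u$ and $g>0$ be harmonic in $D_{2r}$. For $2\le s\le r/16$ and $y\in D_s$, with an absolute constant $C$,}
\begin{equation}\label{bhp}
\left|\frac{u(y)}{g(y)}-\frac{u(1)}{g(1)}\right|\le C\sqrt{\frac sr}\;\frac{\max_{S_r}|u|}{g(r)} .
\end{equation}

We compare with the continuum scale by scale, as is done in homogenization theory \cite{al}. Map $\Omega$ conformally onto the upper half plane by $w$, with $w(1/2)=0$ and $w(+\infty)=\infty$. Put $\psi={\rm Im}\,w$, $\psi_j=\psi(2^j)$ and $\|f\|_j=\psi_j^{-1}\sup_{\Omega_{2^j}}|f|$. Lattice functions are taken to be constant on unit squares.

The images of the arcs of radii $2^j$, together with their reflections, are nested loops $\Gamma_j$ about $0$. Consecutive loops bound rings of modulus at least $c$, so ${\rm dist}(\Gamma_j,\Gamma_{j+1})\ge c\,{\rm diam}\,\Gamma_j$ \cite{gm}. This distance is at most $C\psi_j$ by Koebe's theorem, and the diameter is at least $2\psi_j$. Thus $|w|\asymp\psi_j$ on $\Gamma_j$ for $j\ge2$, and Beurling's estimate gives $\psi_i/\psi_j\le C2^{-(j-i)/2}$ for $i\le j$. Let $f$ be a continuum harmonic function in $\Omega_{2^j}$ which vanishes on $\partial\Omega$. Reflection and Taylor expansion at $w=0$ give a slope $a$ such that
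\begin{equation}\label{cont}
|a|\le C\|f\|_j,\qquad \|f-a\psi\|_i\le C2^{-(j-i)/2}\|f\|_j .
\end{equation}

Let $u_j$ solve the continuum Dirichlet problem in $\Omega_{2^j}$, with the values of $u$ on the arc and zero elsewhere. For an absolute $\alpha>0$,
\begin{equation}\label{appr}
\|u-u_j\|_j\le C2^{-\alpha j}\|u\|_{j+1}.
\end{equation}
Indeed, the Beurling and gradient estimates make $u$ H\"older continuous on the scale $2^j$. Beurling's estimate for Brownian motion then gives (\ref{appr}) within distance $2^{j/2}$ of $\partial\Omega_{2^j}$. At a larger distance $d$, the lattice Laplacian of $u_j$ is at most $Cd^{-4}\sup|u_j|$. A walk spends a mean time $O(d^2)$ at distances between $d$ and $2d$ before it is absorbed. The sum over dyadic $d$ gives (\ref{appr}) everywhere.

Let $2^J\le r<2^{J+1}$. Write $u=(u-u_i)+\sum_{j=i}^{J-2}(u_j-u_{j+1})+u_{J-1}$. By (\ref{cont}) and (\ref{appr}) there is a number $a$ with
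\begin{equation}\label{tel}
\|u-a\psi\|_i\le C2^{-(J-i)/2}\|u\|_J+C\sum_{j=i}^J2^{-(j-i)/2-\alpha j}\|u\|_j .
\end{equation}
The approximations $g_j$ of $g$ are positive. Harnack's inequality in a half disc, with (\ref{appr}), shows that their slopes satisfy $a_j\asymp g(2^j)/\psi_j$ for large $j$. By (\ref{carl}), (\ref{cont}) and (\ref{appr}), $|a_j-a_{j+1}|\le C2^{-\alpha j}a_j$. We can therefore normalize $w$ so that $g(2^j)\asymp\psi_j$ for all $j\le J$.

Now put $e_j=\min_\lambda\|u-\lambda g\|_j$. Subtract from $u$ the multiple of $g$ which makes it vanish at $2^i$. By (\ref{carl}), the difference has norm at most $Ce_j$ at each level $j\ge i$. Apply (\ref{tel}) to it. Evaluation at $2^i$ shows that $|a|$ is also bounded by the right hand side. Hence $b_j=2^{(J-j)/2}e_j$ satisfies
\[
b_i\le Cb_J+C\sum_{j\ge i}2^{-\alpha j}b_j .
\]
For $i$ above an absolute constant the sum can be absorbed, and $b_i\le Cb_J$. The maximum principle extends this to the remaining $i$. A last use of (\ref{carl}), with $2^i\asymp s$, proves (I).

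\vskip 0.5cm
Next we extract a steady state from a failure of (\ref{main}). By (I), a state $\xi$ has at most one positive harmonic function $g$, up to a factor. When $Z=\sum g(y)^\eta$ is finite, the growth law defines a step of a Markov chain on states, recentered at the tip. Put
\[
\mu(\xi)=\sum_yp(y)\ell(y)^\beta,\qquad \sigma(\xi)=\frac1Z\sup_{s\ge1}\left(\frac{g(s)}{\sqrt s}\right)^\eta .
\]
Given a velocity $v$, let $L_\epsilon(\xi)$ be the least integer $L\ge4$ with two properties. First, all aggregate and perimeter sites with $|y|\ge L$ lie within an angle $\epsilon$ of $-v$. Second, for all $\rho\ge L$, the two sites of $A$ at which $S_\rho$ ends are joined in $A\cap(Q_{2\rho}\setminus Q_{\rho/2})$. The loop formed in this way shows that
\begin{equation}\label{loop}
O\cap Q_{\rho/2}\subset D_\rho\subset Q_{2\rho}\qquad(\rho\ge L_\epsilon).
\end{equation}

\medskip
\noindent(II) {\it If the theorem fails, the chain has an ergodic stationary law $\pi$ for which $\mu$ and $\sigma$ are integrable. Moreover, almost surely, $z_k/k\to v$ with ${\rm Re}\,v>0$, $\ell_k=o(k)$, and $L_\epsilon(\xi_k)$ is finite and $o(k)$ for each $\epsilon>0$.}
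\medskip

Suppose that the expression in (\ref{main}) is bounded along a subsequence. The total flux is constant, so $Z_k\le C(k+1)^{\max(0,1-\eta)}$. Hence $t_n$, and with it $R_n$, is at least a positive power of $n$ along the subsequence. Consider the hits counted in $\sum'$ which occur after the tip has reached abscissa $R_n/2$. Their number is of order $R_n$. Number them consecutively, starting from a uniformly chosen one. For each, record the configuration $\xi_k$ before the hit and the site $y_k$ which is hit, both relative to the tip. The lags are tight. A further subsequence thus converges locally in law to a stationary sequence $(\xi_k,y_k)_{k\in\mathbb Z}$ whose lags have a finite moment of order $\beta$.

No site is hit more than $m$ times. In a run of $N$ hits with a fixed tip, half of the lags therefore exceed $c\sqrt N$, so long runs carry a vanishing fraction of the hits. In the limit the tip advances infinitely often in both directions of time, and every hit ever received by a site at finite depth appears in the sequence. The ergodic theorem gives $z_k/k\to v$ with ${\rm Re}\,v>0$, and $\ell_k=o(|k|)$, as $k\to\pm\infty$.

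The $k$th hit thus lies at $kv+o(|k|)$. Each enclosed site lies vertically between two sites occupied by hits. The sites occupied by hits $i$ and $j$ are joined in $A$ through the intermediate tips, by a path which stays within $o(|i|+|j|)$ of the segment $[iv,jv]$. So $A$ is connected, and $L_\epsilon(\xi_k)$ is finite and $o(k)$. Every path to infinity in $O$ meets $S_\rho$ for large $\rho$. Hence $O$ is connected, and enclosure is decided locally. The $\xi_k$ are therefore states, each obtained from the previous one by a hit. The ratios of $\phi$ converge to those of $g$.

To identify the transition law, fix two sites $y,y'$ relative to the tip. Multiply
\[
\frac{1\{y_k=y\}\,\phi(y')^\eta-1\{y_k=y'\}\,\phi(y)^\eta}{\phi(y)^\eta+\phi(y')^\eta}
\]
by the indicator of a local event of the recent past on which both are perimeter sites. At the hits on $y$ or $y'$ these are bounded martingale differences, and there are $O(R_n)$ of them. By Azuma's inequality and the Borel--Cantelli lemma, their sum is almost surely $o(R_n)$. There are only countably many such tests. In the limit, the law of $y_0$ given the past is thus proportional to $g^\eta$.

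Finally, Beurling's estimate gives $\phi(z_k+s)\le C\sqrt{s/R_k}$. Fix $s_0$, and sum the bounded quantity $\max_{s\le s_0}[\phi(z_k+s)/(\sqrt s\,\phi(z_k+1))]^\eta$ over the hits on $z_k+1$ after abscissa $R_n/2$. The compensator of this sum is at most $CR_n^{-\eta/2}t_n\le CR_n$, uniformly in $s_0$. By the exponential martingale inequality, the sum is eventually at most twice its compensator plus $R_n$. Letting first $n$ and then $s_0$ tend to infinity shows that $\sigma$ is integrable. A typical ergodic component satisfies (II).

This already settles the case $\eta\le2\beta$. For large $s$, consider the largest empty disc centered at $(i-1)sv$. By the Harnack and Beurling estimates, $g\ge c\sqrt s\,g(1)$ near its center. Comparison with the Green function of the disc gives a perimeter site with $g(y)\ge cs^{-1/2}g(1)$ and $\ell(y)\ge cs$. The terms of the series for $\mu$ do not tend to zero, a contradiction. From now on $\eta>2\beta$, and constants may depend on $\pi$.

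\vskip 0.5cm
We now show that the steady needle forgets its past. The {\it pattern of radius $\rho$} of a state consists of $D_\rho$, $S_\rho$ and their counters. There are countably many patterns, and each determines those of smaller radius.

Suppose that a state $\xi$ and another configuration, with potentials $g$ and $f$, share the pattern of radius $\rho$. We call $D_{\rho/32}$ the {\it zone}. By (\ref{carl}) and (I),
\[
\left|\log\frac{f(y)g(1)}{g(y)f(1)}\right|\le\kappa\sqrt{s/\rho}\qquad(y\in D_s,\ s\le\rho/32),
\]
where $\kappa$ is a constant. Let $\tilde p$ and $q$ be the two growth laws, conditioned on the zone. Then
\begin{equation}\label{chi}
\sum_y\frac{q(y)^2}{\tilde p(y)}\le1+\frac{C\kappa^2\mu(\xi)}{\rho},\qquad 1-p(\hbox{zone})\le\frac{C\mu(\xi)}{\rho^\beta}.
\end{equation}
If both configurations are states with $L_\epsilon\le\epsilon\rho$, then $\kappa$ can be taken to vanish as $\epsilon\to0$. Indeed, put $r=\rho/2$. By (\ref{carl}), (\ref{loop}) and Beurling's estimate, $g(r\,\cdot)/g(r)$ and $f(r\,\cdot)/f(r)$ converge locally uniformly to the unique normalized positive harmonic function of the plane slit along $-v$. It suffices to apply (I) to $f/f(r)-g/g(r)$.

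An influence of order $o(\rho^{-1/2})$ is the condition under which Johansson, \"Oberg and Pollicott \cite{jop} proved uniqueness for chains with long memory. We borrow their use of block couplings and Hellinger distances.

\medskip
\noindent(III) {\it Let $c_0={\rm Re}\,v/3$, and let $U$ be uniform on $[T,2T)$. Given $\xi_0$, consider the law of the pattern of radius $c_0T$ of $\xi_U$. Its total variation distance from the stationary law of that pattern tends to zero in $\pi$-mean as $T\to\infty$.}
\medskip

Let $\mu^*(\xi)=\sup_n n^{-1}\sum_{k<n}E_\xi\,\mu(\xi_k)$. Hopf's maximal inequality \cite{krengel} gives $\pi(\mu^*>t)\le C/t$, so $(\mu^*)^{1/3}$ is integrable. Let $X,X'$ be states which agree to a large radius $N$. Their next $n$ steps can be coupled in two ways.

(a) For $n\le N$, they agree at the end to radius $N/2$, except with probability $C[n(\mu^*(X)+\mu^*(X'))/N]^{1/3}$.

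(b) Fix $K$ and $\delta$. For $N/K\le n\le KN$, they agree at the end to radius $c_0n$, except with probability $\delta+\omega_N(X)+\omega_N(X')$. Here $\omega_N\le1$ decreases to zero $\pi$-almost surely.

In both cases we couple stopped paths maximally. We use the standard fact that if the squared Hellinger distances of the successive steps add up to at most $h$ along every path, the two path laws are at total variation distance at most $C\sqrt h$.

For (a), agreement to radius $N/2$ persists as long as the hits are common and their lags add up to at most $N/4$. The reason is that the new arc lies inside the old $\Omega_N$. Stop when this fails, when a hit misses the zone, or before the sum of $\mu$ along either chain exceeds $B$. By (\ref{chi}), the stopped laws are at distance at most $C\sqrt{B/N}$. The probability of stopping is at most $Cn(\mu^*(X)+\mu^*(X'))(1/B+1/N)$. Optimizing over $B$ gives (a).

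For (b), take $\epsilon$ small. Let $\omega_N$ be the probability that, for some $N'\ge N$, one of the bounds
\[
L_\epsilon(\xi_k)\le\epsilon^2N',\qquad |z_k-kv|\le\epsilon N',\qquad \sum_{i\le k}\mu(\xi_i)\le2K\pi(\mu)N'
\]
fails at some $k\le KN'$. It decreases to zero by (II). Stop when either chain violates these bounds with $N'=N$, or when a hit misses the zone. By (\ref{loop}) and the cone condition, the initial states coincide at all depths up to $cN$. They continue to coincide on this half plane, and so they agree to a radius of order $N$ throughout. The Hellinger sum is at most $CK(\kappa^2+N^{1-\beta})$, which is as small as we wish, and so is the probability of missing the zone. After $n$ steps the common half plane has depth at least $n\,{\rm Re}\,v$. This gives (b).

Given $\xi_0$, let $\nu$ be the law of the state at a uniform time in $[0,T)$. Couple $X\sim\nu$ with $X'\sim\pi$ so that the probability of agreement is maximal at all dyadic radii up to $T$ simultaneously. This is done by matching the nested patterns from the finest down. Let $N$ be the largest such radius of agreement, or zero if there is none. After averaging over $\xi_0$, both $X$ and $X'$ have law $\pi$.

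For dyadic $d\le T/2$, run both chains for $n=2d/c_0$ steps, and let $\tilde N$ be the new radius of agreement. The law $\pi$ is unchanged, and $\nu$ changes by at most $n/T$. Maximality gives $P(\tilde N\ge2d)\le P(N\ge2d)+n/T$, and hence
\[
P(N=d)\le P(N\ge d,\ \tilde N<2d)+Cd/T .
\]
Sum over $d_0\le d\le\theta T$. Use (a) when $d<N/K$, and (b) for the remaining values of $d$. The result is
\[
P(d_0\le N\le\theta T)\le C\theta+CK^{-1/3}+(1+\log_2K)\,[\delta+2\pi(\omega_{d_0})].
\]
By ergodicity, $P(N<d_0)\to0$ as $T\to\infty$. Choosing $K$, $\delta$ and $d_0$ in this order, we find $\limsup_T P(N\le\theta T)\le C\theta$. On the event $N>\theta T$, run $T$ more steps using (b). Letting $\theta\to0$ proves (III).

\vskip 0.5cm
We can now split the needle. Fix a small $\epsilon$ and a large $K$. A run of at most $2T$ steps is {\it regular at scale $T$} if the following conditions hold.
\begin{itemize}
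\item[(i)] $|z_k-kv|$, $\ell_k$ and $L_\epsilon(\xi_k)$ never exceed $\epsilon T$.
\item[(ii)] The sum of $\mu+\sigma$ over its states is at most $KT$.
\item[(iii)] Every interval of $\epsilon T$ steps contains a {\it checkpoint}, that is, a state with $\mu\le Kp(1)$.
\end{itemize}
By (II) and the ergodic theorem, the probability of regularity tends to one. Let ${\cal G}_T$ be the set of initial states for which a run of $2T$ steps is regular with probability at least $1-\delta$, and for which the distance in (III) is at most $\delta$. Then $\pi({\cal G}_T)\to1$. For $T\ge T_0(\delta)$ and $\xi\in{\cal G}_T$, there is consequently a deterministic $U\in[T,2T)$ with the following property. With probability at least $1-3\delta$, the first $U$ steps are regular, and the final pattern of radius $c_0T$ belongs to some state of ${\cal G}_{2T}$. We call such a run a {\it successful stage}.

Take as {\it stem} a state with $L_\epsilon\le L_0$, where $L_0$ is fixed so that this event has positive probability. Choose a state in ${\cal G}_{T_0}$, keep its sites up to a large depth, and close them at the back with a vertical segment. If the depth is large enough, no new site of depth less than $T_0$ is enclosed. Place two copies of this head, rotated by $\pm90^\circ$, with their tips at $\pm iHv/|v|$, where $H$ is very large. Join their backs to the origin by lattice paths along the line $iv\mathbb R$, and fill any holes.

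This T can be built from the stem by finitely many hits. One repeatedly adds a missing site adjacent to the aggregate, and at the end sets the counters on the heads. The construction therefore has positive probability.

Each arm now goes through stages $T=T_0,2T_0,4T_0,\dots$, timed by its own hits. It carries a rotated {\it reference state}, which starts each stage in ${\cal G}_T$ and receives the same hits as the arm. After a successful stage we replace the reference by a state of ${\cal G}_{2T}$ with the same pattern of radius $c_0T$.

For a small constant $c_1$, depending only on $v$, the following property is maintained. The aggregate coincides with the reference in the sector of half angle $45^\circ$ about the arm, at all sites whose depth in the frame of the arm was at most $c_1T$ at the start of the stage. By (i) and (\ref{loop}), the two then share the pattern of radius $\rho=c_1T/3$ about the moving tip, and hits in the zone preserve the property. A replacement preserves it too. The old and new references coincide up to depth $2c_1T$, and this half plane lies inside the previous one.

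We call a hit outside the two zones {\it stray}. The T is {\it alive} until a stray hit occurs or a stage fails.

\medskip
\noindent(IV) {\it For $\delta$ small enough, the T is alive after $n$ steps with probability at least $c\,n^{-1/3}$, where $c>0$ may depend on the stem and on the construction.}
\medskip

We begin with the rate of stray hits. Up to equation (\ref{stray}), constants may depend on the stem, $\epsilon$ and $H$. Let $a\ge b$ be the lengths of the arms, and let $\Phi(s)=\max_{Q_s}\phi$, with the square centered at the junction. For $s\ge H/2$ the living T lies in three cones of angle $O(\epsilon)$, about $-v$ and $\pm iv$. The widest empty wedge has an angle close to $\pi/\gamma$, where
\[
\gamma=1\ \ (s\le b),\qquad\gamma=2/3\ \ (b\le s\le a),\qquad\gamma=1/2\ \ (s\ge a).
\]
For $s\le s'$ in one of these ranges, and with $\epsilon'\to0$ as $\epsilon\to0$, we have
\begin{equation}\label{wedge}
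c\,(s/s')^{\gamma+\epsilon'}\le\Phi(s)/\Phi(s')\le C(s/s')^{\gamma-\epsilon'},
\end{equation}
where the lower bound is claimed only for $s\ge b$. The upper bound is the usual estimate for the probability that a walk crosses successive annuli inside a wedge, obtained from the invariance principle. The same estimate gives the lower bound for the forward values $\phi_0(s)=\phi(sv/|v|)$.

It remains to check that $\Phi\le C\phi_0$ for $s\ge b$. Take a wedge of angle $2\pi/3$ containing the stem and the long arm. Outside it, and beyond radius $Cb$, Harnack's inequality gives $\phi(x)\le C\phi_0(|x|)$. Inside it $\phi$ is subharmonic and grows at most linearly, while the harmonic measure of its distant parts decays with exponent close to $3/2$. If $s$ exceeds a large multiple of $b$, a walk from radius $s$ reaches radius $Cb$ inside the wedge with probability at most $1/2$. Hence $\Phi(s)\le C\phi_0(s)+\Phi(s)/2$. Harnack's inequality extends the bound down to $s=b$.

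For any state we have $g(1)\le Cs^{-1/2}g(s)$ and $Z=g(1)^\eta/p(1)$. Therefore
\[
\sum_{y:\ \ell(y)\ge cs}\left(\frac{g(y)}{g(s)}\right)^\eta\le Cs^{-\eta/2-\beta}\,\frac{\mu}{p(1)} .
\]
By (\ref{carl}), the potential of any later aggregate satisfies $\phi(y)\le C[g(y)/g(s)]\max_{S_{4s}}\phi$ on $D_s$. These two bounds control the perimeter of the stem, once its sites are grouped by dyadic values of the lag.

They also control the arms. A site which joins the perimeter during stage $T$ stays in the zone while its depth is below $c_2T$, for a small $c_2\gg\epsilon$. By (i) and (iii), a checkpoint of that stage or the next occurs while its depth is between $c_2T/2$ and $c_2T$. A bounded number of checkpoints per stage serves for all sites. At each of them we apply the two bounds to the reference, with $s$ equal to the radius of the zone. Only finitely many other sites were exposed by the construction. The total stray rate is thus at most
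\[
C\sum_{s\ge H/2\ {\rm dyadic}}E(s),\qquad E(s)=s^{-\eta/2-\beta}\,\Phi(s)^\eta .
\]

By (\ref{wedge}), the exponents governing $E(s)$ in the three ranges are, up to $\eta\epsilon'$,
\[
\eta/2-\beta>0,\qquad \eta/6-\beta\ne0,\qquad-\beta<0 .
\]
The sum is therefore at most $C[E(a)+E(b)]$. This holds however unequal the arms are, so we need not know which of them wins.

Let $Z_j$ be the total rate in the zone of arm $j$, let $a_j$ be its length, and let $T$ be its stage. The potential at distance $\rho/2$ ahead of its tip is comparable to $\Phi(a_j)$, by Harnack's inequality. By (\ref{chi}) and (ii), the zone carries at least half of the growth probability of the reference $\xi$. So (\ref{carl}) gives $Z_j\ge c\,\Phi(a_j)^\eta T^{-\eta/2}/\sigma(\xi)$. We can thus write the stray rate as $Y_1+Y_2$, with
\begin{equation}\label{stray}
Y_j/Z_j\le CT^{-\beta}\sigma(\xi).
\end{equation}
By (ii), the sum of $Y_j/Z_j$ over all the steps of arm $j$ is at most $C\sum_TT^{1-\beta}$, which is finite.

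We turn to the failure of stages. A step can be generated by first choosing arm $j$ with probability proportional to $Z_j+Y_j$. With probability $Y_j/(Z_j+Y_j)$ the hit is then stray. Otherwise it falls in the zone, with law $q$. By (\ref{chi}) and (ii), the reference law $p$ satisfies
\[
\sum_yq(y)^2/p(y)\le\exp(2C_*\mu/T),
\]
where $C_*$ depends on neither $\delta$ nor the construction.

For each arm, let $F$ be the conditional probability that its present stage would fail if it were completed with the reference dynamics. Let $B$ be $KT$ minus the sum of $\mu$ over the steps already made in the stage. Put
\[
V=\sqrt F\,\exp(C_*B/T).
\]
Under $p$, $F$ is a martingale. By the Cauchy--Schwarz inequality, the mean of $V$ does not increase in a step with law $q$. At a failure $V\ge1$, and at a success $V=0$. At the start of a stage $V\le\sqrt{3\delta}\,e^{C_*K}$, and we choose $\delta$ so that this is at most $1/10$.

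Let $N_{\rm st}$ be the number of stages completed by the two arms together. Consider
\[
(10/9)^{N_{\rm st}}\,(1-V_1)_+\,(1-V_2)_+\prod(1+Y_j/Z_j),
\]
where the product runs over past steps, $j$ being the arm chosen at each. Set this quantity to zero when the T dies. Only one arm moves at a time, so it is a submartingale. It starts at $0.81$ or more. The product is bounded, by (\ref{stray}), and after $n$ steps $N_{\rm st}\le2\log_2(n+1)$. Since $2\log_2(10/9)<1/3$, (IV) follows.

While the T is alive, its rightmost site sees one of the two heads at distance at least $H/2$, in a direction almost perpendicular to $v$. So $L_\epsilon\ge H/2$ at all these times. On a set of stems of positive probability, the construction takes at most $n_0$ hits and the constant in (IV) is bounded below. In the steady state, the event
\[
L_\epsilon(\xi_k)<H/2,\qquad L_\epsilon(\xi_j)\ge H/2\quad\hbox{for all }k+n_0\le j\le k+n,
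\]
therefore has probability at least $c\,n^{-1/3}$. But it can occur for at most $n_0$ out of any $n$ consecutive values of $k$. By stationarity its probability is at most $n_0/n$. This is a contradiction for large $n$, and the theorem is proved.

\vskip 0.5cm
The strength of the noise has played no role. The threshold $m$ changes the probability of building a T, but not the bound on its lifetime. Some noise is nevertheless essential. If the counters fill deterministically, which corresponds to $m=\infty$, a straight needle is an exact steady solution for large $\eta$, and its lags have a finite moment of order $\beta$ \cite{needle}. Arbitrarily weak noise destroys this solution. Our proof gives no useful bound on the size at which this happens, so it does not conflict with the needles seen in small simulations.

\vskip 0.5cm
In conclusion, the DB model on the square lattice has no regime in which growth stays near a tip that moves like a needle. For every $\eta$, either the tip slows down without bound, or the growth events are spread over all distances from it, with a tail exponent no larger than one. We have not determined which alternative occurs. In particular, the conjecture that the fractal dimension exceeds one for all $\eta$ \cite{mjb,ls} remains open.

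\begin{thebibliography}{99}
\bibitem{needle}Take $A=\{0,-1,-2,\dots\}$. Reflection in vertical lines and in the diagonal, with the maximum principle, gives $g(-k\pm i)\le g(i)<g(1)$. Also $g(-k\pm i)\le Ck^{-1/2}g(1)$. Over its whole life, a side site collects the fraction $\sum_{k\ge0}[g(-k+i)/g(1)]^\eta$ of the threshold. This is less than one for large $\eta$, so only the tip grows. The moment of order $\beta$ of the lag is finite if, in addition, $\eta>2\beta+2$.
\end{thebibliography}

\end{document}
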